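\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ri}{R^{ini}}
\newcommand{\Rc}{R^{cold}}
\newcommand{\Rh}{R^{high}_{AA}}
\begin{document}
\title{Sharp Transverse Momentum Bounds on Charmonium Regeneration in Heavy-Ion Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decrease of $r_{AA}=\av{p_t^2}_{AA}/\av{p_t^2}_{pp}$ with collision energy is read as a signal of charmonium regeneration, so far on the basis of model calculations. We prove lower bounds on the regeneration fraction $g_{AA}$ that hold for any gain term in the transport equation. The hot medium enters through one number $K$, the largest factor by which the dissociation rate grows when a charmonium is moved outward, turned outward or sped up. For $K=1$, dissociation alone can bring $r_{AA}$ below one, but for the usual p+p spectra never down to $5/6$. Hence $g_{AA}\ge 1-\frac65 r_{AA}$. The high $p_t$ suppression gives in the same way $g_{AA}\ge1-\frac75\Rh/R_{AA}$. We find the optimal constants at $K=1$ for any p+p spectrum, and an inequality between two momenta that is optimal for every $K$.
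\end{abstract}

Matsui and Satz proposed in 1986 that color screening makes the $J/\psi$ a probe of deconfinement~\cite{satz}. Its production in A+A collisions is now described in three steps. Cold nuclear matter modifies the initial yield, the hot medium melts or breaks up part of the bound states, and new ones are regenerated from charm quarks~\cite{reg}. The last two effects are hard to separate in the yield, but they act differently on the transverse momentum: fast charmonia can leak out of the hot region~\cite{leak}, while regenerated ones are slow. In a transport model, Zhou, Xu, Xu and Zhuang~\cite{zxxz} found that the mid-rapidity ratio $r_{AA}$ is above one at SPS, near one at RHIC and below one at LHC. The excitation function analysis of Zhou~\cite{zhou} traced this decrease to the growing regeneration fraction, and used the high $p_t$ nuclear modification factor as a separate measure of suppression. ALICE has since measured $r_{AA}<1$ also at 5.02 TeV~\cite{alice1}.

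It is less clear what these observables imply by themselves. Calculations of regeneration, including recent ones~\cite{wu,fu}, need the charm cross section, the degree of charm thermalization and the reaction rates, and the models differ in these inputs~\cite{emmi}. The qualitative argument relies on the expectation that without regeneration $R_{AA}$ rises with $p_t$~\cite{zxxz}, so that $r_{AA}\ge1$. This can fail even for a momentum independent rate, because a moving charmonium can also enter the hot region. We know of no earlier bound on the size of this effect, and without one a value $r_{AA}<1$ proves nothing about regeneration.

Here we determine the largest possible size of the effect. This turns both observables of Ref.~\cite{zhou} into lower bounds on the regeneration fraction, which need no information on the charm quarks or on the magnitude of the dissociation rate. We use the same transport equation~\cite{zxxz,zhou,zhu},
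\begin{equation}
\frac{\partial f_\Psi}{\partial t}+{\bf v}_\Psi\cdot\nabla f_\Psi=-\alpha f_\Psi+\beta ,
\label{trans}
\end{equation}
with loss and gain terms $\alpha,\beta\ge0$. Melting corresponds to $\alpha=\infty$. Since the equation is linear, $R_{AA}(p_t)$ is the sum of an initial part $\Ri(p_t)$ and a non-negative regenerated part. We use nothing else about $\beta$.

In a boost invariant medium, a charmonium of mass $M$ produced at the transverse point ${\bf x}$ is at ${\bf x}+{\bf v}\tau$ at proper time $\tau$, where ${\bf v}={\bf p}_t/\sqrt{M^2+p_t^2}$. It survives with probability $e^{-\chi}$, where
\begin{equation}
\chi({\bf x},{\bf v})=\int_0^\infty d\tau\,\alpha({\bf x}+{\bf v}\tau,{\bf v},\tau).
\end{equation}
Let $C({\bf x},p_t)$ be the cold matter modification of the initial production. We write $\av{\cdots}$ for the average over ${\bf x}$ with the binary collision density, over the direction of ${\bf v}$, which is uniform, and over the p+p spectrum in the measured $p_t$ window. The density of ${\bf x}$ is arbitrary. Without an argument, the modification factors are integrated over the window:
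\begin{equation}
\Rc=\av{C},\qquad \Ri=\av{Ce^{-\chi}}=(1-g_{AA})R_{AA}.
\end{equation}
The last equality defines the regeneration fraction $g_{AA}$.

Some restriction is needed, since a rate that acts only on fast charmonia can make $r_{AA}$ arbitrarily small. We make two assumptions for momenta in the window.
\begin{itemize}
\item[(A)] For some $K\ge1$ and at each $\tau$,
\[
\alpha({\bf x}',{\bf v}',\tau)\le K\,\alpha({\bf x},{\bf v},\tau)\quad\mbox{whenever}\quad
|{\bf x}'|\ge|{\bf x}|,\quad {\bf x}'\cdot{\bf v}'\ge{\bf x}\cdot{\bf v},\quad |{\bf v}'|\ge|{\bf v}| .
\]
\item[(B)] $C({\bf x},p_t)$ does not decrease with $p_t$.
\end{itemize}
Assumption (B) is the trend of shadowing, and of the Cronin effect at moderate $p_t$. Assumption (A) is meant for central collisions. The number $K$ is unchanged when $\alpha$ is multiplied by any positive function of time.

Condition (A) allows transverse flow. Consider an axially symmetric gas of massless partons with flow velocity $H(r,\tau){\bf x}$, where $r=|{\bf x}|$ and $H\ge0$. Its dissociation rate is
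\begin{equation}
\alpha=\bar\sigma\,j\,(1-Hq),\qquad q={\bf x}\cdot{\bf v},
\end{equation}
where $j(r,\tau)$ is the rest frame density times the Lorentz factor of the flow, and $\bar\sigma$ is the flux weighted thermal average of the cross section. The factor $j(1-Hq)$ does not increase with $q$. Since $|q|\le r$, it also does not increase with $r$ at fixed $q$ if
\begin{equation}
-\partial_r\ln j\ge\frac{r\,|\partial_rH|}{1-rH}.
\label{flow}
\end{equation}
For a linear flow profile this says only that $j$ does not rise outward. Under (\ref{flow}), $\alpha$ obeys (A) whenever $\bar\sigma$ does. Thus $K=1$ for a constant cross section, as used for comovers~\cite{comover}. If the temperature falls outward, $K$ stays equal to one when we let the cross section grow with temperature, add melting above $T_d$, or include a time dilated formation time. In a uniform fireball with rate $\Gamma(p_t,T)$, $K$ is the largest ratio $\Gamma(p_t',T)/\Gamma(p_t,T)$ with $p_t'\ge p_t$. The quasi-free rates of Ref.~\cite{wu} rise with momentum and have $K>1$.

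We first give a general bound on the regeneration fraction. Let $\kappa(z)$ be the fraction of angles $\varphi$ with $\cos\varphi\ge-z$,
\begin{equation}
\kappa(z)=\frac12+\frac{\arcsin z}{\pi}\qquad(|z|\le1),
\end{equation}
with $\kappa=0$ for $z<-1$ and $\kappa=1$ for $z>1$. Let $W(p_t)\ge0$ be any nondecreasing weight with $\av{W}=1$, and define
\begin{equation}
r_0[W]=\min_{0\le u\le1}\frac{\av{W\,\kappa(u/v)}}{\av{\kappa(u/v)}},\qquad v=|{\bf v}| .
\label{r0}
\end{equation}
This number is fixed by the p+p spectrum alone. It lies between $1/2$ and $1$, because $1/2\le\kappa(u/v)\le1$ and the ratio equals one at $u=0$.

\medskip\noindent{\bf Theorem 1.} {\it Under (A) and (B),
\begin{equation}
g_{AA}\ge1-\frac{\Rc}{R_{AA}}\left(\frac{\av{W R_{AA}(p_t)}}{r_0[W]\,\Rc}\right)^{1/K}.
\label{main}
\end{equation}
For $K=1$ the constant $r_0[W]$ cannot be increased.}\medskip

The proof orders the trajectories by their initial radial velocity. It then uses a single crossing argument, of the kind familiar from the theory of stochastic orders~\cite{order}. Fix ${\bf x}\ne0$ and put $c={\bf v}\cdot{\bf x}/r$. Along the trajectory,
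\begin{equation}
|{\bf x}+{\bf v}\tau|^2=r^2+2rc\tau+v^2\tau^2,\qquad ({\bf x}+{\bf v}\tau)\cdot{\bf v}=rc+v^2\tau .
\end{equation}
Both quantities increase with $c$ and with $v$. Integrating (A) over $\tau$ therefore gives
\begin{equation}
\chi({\bf x},{\bf v}')\le K\chi({\bf x},{\bf v})\qquad\mbox{if }c'\ge c\mbox{ and }v'\ge v .
\label{order}
\end{equation}
For $-1\le c\le1$, let $F(c,v)$ be the supremum of $e^{-\chi}$ over all velocities in the window with radial component at most $c$ and speed at most $v$. Set $F=0$ if there are none. Then $F$ is nondecreasing in both arguments, and by (\ref{order})
\begin{equation}
F^K\le e^{-\chi}\le F .
\label{env}
\end{equation}
By (B), $\Phi(c,v)=CF^K$ is also nondecreasing in both arguments.

Since $W$ is nondecreasing, there is a speed $v_*$ such that $W-r_0\le0$ below it and $W-r_0\ge0$ above it. Hence
\begin{equation}
(W-r_0)\,\Phi(c,v)\ge(W-r_0)\,\Phi(c,v_*).
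\label{cross}
\end{equation}
As a function of $c$, $\Phi(c,v_*)$ is a positive superposition of steps $\theta(c+u)$ with $|u|\le1$. At speed $v$, the average of such a step over directions is $\kappa(u/v)$. For $u\ge0$ we have $\av{(W-r_0)\kappa(u/v)}\ge0$ by (\ref{r0}). For $u<0$, $\kappa(u/v)$ and $W$ are both nondecreasing in $v$, so $\av{W\kappa}\ge\av{\kappa}\ge r_0\av{\kappa}$. The right side of (\ref{cross}) thus has a non-negative average at each ${\bf x}$, and $\av{WCF^K}\ge r_0\av{CF^K}$. Using (\ref{env}) and Jensen's inequality with the weight $C/\av{C}$, we obtain
\begin{equation}
\av{WR_{AA}(p_t)}\ge\av{WCe^{-\chi}}\ge r_0\av{CF^K}\ge r_0\frac{\av{CF}^K}{\av{C}^{K-1}}\ge r_0\frac{(\Ri)^K}{(\Rc)^{K-1}} .
\label{chain}
\end{equation}
This is (\ref{main}).

To see that the constant is optimal, take $C=1$, $\beta=0$ and a source that is uniform on a disc of unit radius. Let the only medium effect be melting inside the shrinking core
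\begin{equation}
r<r_c(\tau)=1-\epsilon^2-u\tau,\qquad 0\le\tau\le\epsilon .
\label{core}
\end{equation}
This rate is momentum independent and has $K=1$. Only charmonia from the shell $1-\epsilon^2\le r\le1$ can survive. Those with $c\ge-u$ do survive, since $|{\bf x}+{\bf v}\tau|\ge r+c\tau\ge r_c(\tau)$. For fixed $c<-u$ we have $|{\bf x}+{\bf v}\epsilon|\le1+c\epsilon+O(\epsilon^2)$, which is below $r_c(\epsilon)$ for small $\epsilon$. As $\epsilon\to0$, the surviving fraction of the shell therefore tends to $\kappa(u/v)$. With the minimizing $u$, the ratio $\av{WR_{AA}(p_t)}/R_{AA}$ tends to $r_0$ while $g_{AA}=0$. This completes the proof. Note that $\kappa(u/v)$ decreases with $p_t$ for $v>u>0$, so the example also shows that leakage can have the opposite of the expected sign.

The bound is stable under violations of the assumptions. If (\ref{order}) holds only with an extra term $\delta$ on its right side, the lower bound in (\ref{env}) gains a factor $e^{-\delta}$, and $r_0$ is replaced by $r_0e^{-\delta}$. The same replacement applies if $C$ can fall with $p_t$ by at most a factor $e^{-\delta}$, as one sees by using its running maximum in $\Phi$. Since the argument up to (\ref{chain}) is made at fixed ${\bf x}$, the average may also run over events. It may run over the states that feed down to the $J/\psi$ as well, if the decay recoil is neglected.

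We now turn to the transverse momentum square. For $W=p_t^2/\av{p_t^2}$ we have $\av{WR_{AA}(p_t)}=r_{AA}R_{AA}$. Thus $r_0$ is exactly the infimum of $r_{AA}$ over all regeneration-free dynamics obeying (A) and (B) with $K=1$. We evaluate it for the standard form of the p+p spectrum,
\begin{equation}
\frac{dN_{pp}}{dp_t^2}\propto\left(1+\frac{p_t^2}{p_0^2}\right)^{-n}.
\label{pp}
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it If $n\ge3$ and $p_0\ge M$, then $r_0>5/6$ for $W=p_t^2/\av{p_t^2}$ in every $p_t$ window. Under (A) and (B), therefore,}
\begin{equation}
g_{AA}\ge1-\left(\frac65\,r_{AA}\right)^{1/K}\left(\frac{\Rc}{R_{AA}}\right)^{1-1/K}.
\label{raa}
\end{equation}

We first treat the reference case, with $p_0=M$ and no cuts. The density of ${\bf v}$ on the unit disc is then proportional to $(1-v^2)^{n-2}$, and $W=(n-2)(\gamma^2-1)$ with $\gamma^2=1/(1-v^2)$. Put $b=n-3/2$ and $J_b(u)=\int_{-u}^1(1-c^2)^b\,dc$. Integrating over the tangential velocity gives
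\begin{equation}
\av{\kappa(u/v)}=\frac{J_b(u)}{J_b(1)},\qquad
\av{\gamma^2\kappa(u/v)}=\frac{n-1}{n-2}\,\frac{J_{b-1}(u)}{J_{b-1}(1)} .
\label{J}
\end{equation}
Integration by parts gives $(2b+1)J_b(u)=2bJ_{b-1}(u)+u(1-u^2)^b$. With $2b+1=2(n-1)$ we find
\begin{equation}
\frac{\av{W\kappa(u/v)}}{\av{\kappa(u/v)}}=1-\frac{u(1-u^2)^b}{2J_b(u)} .
\label{closed}
\end{equation}
We must show that $D(u)=J_b(u)-3u(1-u^2)^b$ is positive for $b\ge3/2$. Since
\[
D'(u)=2(1-u^2)^{b-1}\left[(3b+1)u^2-1\right],
\]
its minimum is at $u^2=y\equiv1/(3b+1)\le2/11$. At this point,
\begin{align*}
J_b(0)&=\frac{\sqrt\pi\,\Gamma(b+1)}{2\,\Gamma(b+3/2)}\ge\frac{\sqrt\pi}{2\sqrt{b+1}}=u\sqrt{\frac{3\pi}{4(1+2y)}},\\
J_b(u)-J_b(0)&\ge u\left(1-\frac{by}{3}\right)=u\,\frac{8+y}{9},\\
3(1-y)^b&=3\left(1+\frac1{3b}\right)^{-b}\le3\left(\frac9{11}\right)^{3/2}<2.221 .
\end{align*}
The first line uses the log-convexity of the Gamma function, the second uses $(1-c^2)^b\ge1-bc^2$, and the third uses that $(1+1/(3b))^b$ increases with $b$. The sum $\sqrt{3\pi/(4+8y)}+(8+y)/9$ decreases on $0<y\le2/11$. It is therefore at least $\sqrt{11\pi/20}+10/11>2.223$, and $D>0$.

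It remains to show that a larger $p_0$ or a finite window cannot lower $r_0$. Put $a=1/(n-1)$ and $Y(s)=(1-s)^{-a}-1$. The spectrum (\ref{pp}) is generated by $p_t^2=p_0^2Y(s)$ with $s$ uniform on $(0,1)$. A window $(s_1,s_2)$ replaces $s$ by $\tilde s=s_1+\Delta s$, where $\Delta=s_2-s_1$ and $\Delta s$ denotes the product. We regard the weight and speed of the actual spectrum, $W$ and $v$, and those of the reference spectrum, $W_R$ and $v_R$, as functions of $s$. Then
\[
\frac{d\ln W_R}{ds}=\frac{a}{\phi_1(s)},\qquad
\frac{d\ln W}{ds}=\frac{a\Delta}{\phi_1(\tilde s)},\qquad
\frac{d\ln v_R^2}{ds}=\frac{a}{\phi_2(s)},\qquad
\frac{d\ln v^2}{ds}\le\frac{a\Delta}{\phi_2(\tilde s)},
\]
with $\phi_1=(1-s)-(1-s)^{1+a}$ and $\phi_2=(1-s)^{1-a}-(1-s)$. The last relation follows from $v^2=Y/(Y+M^2/p_0^2)$ and $p_0\ge M$. Both $\phi_i$ are concave and vanish at $0$ and $1$. Since $\tilde s$ is a convex combination of $s$, $1$ and $0$ with weights $\Delta$, $s_1$ and $1-s_2$, we have $\phi_i(\tilde s)\ge\Delta\,\phi_i(s)$. Hence $W_R/W$ and $v_R/v$ are nondecreasing in $s$.

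Let $r_R$ be the value of $r_0$ in the reference case, and let $W_R(s_*)=r_R$. Given $u\ge0$, put $u'=u\,v_R(s_*)/v(s_*)$. Then
\begin{equation}
\av{(W-r_R)\,\kappa(u/v)}\ge\av{(W_R-r_R)\,\kappa(u/v)}\ge\av{(W_R-r_R)\,\kappa(u'/v_R)}\ge0 .
\end{equation}
The first step holds because $W_R-W$ has zero mean and can change sign only from negative to positive, while $\kappa(u/v)$ is nonincreasing. The second holds because $u'/v_R\ge u/v$ for $s<s_*$ and $u'/v_R\le u/v$ for $s>s_*$. The third is the definition of $r_R$, and for $u'>1$ it reduces to $r_R\le1$. So $r_0\ge r_R>5/6$, which proves the theorem. For $n=3$ and $u=1/2$, Eq.~(\ref{closed}) equals $0.842$, so $5/6$ is within $0.01$ of the best uniform constant.

Published parametrizations satisfy the conditions of Theorem 2. They have $(n,\,p_0/{\rm GeV})=(6,\,4.1)$ at RHIC~\cite{liu}, $(4,\,4.5)$ and $(5.06,\,4.9)$ at 2.76 TeV~\cite{zxxz}, and $(3.73,\,4.48)$ and $(3.90,\,4.20)$ at 5.02 TeV~\cite{wu}. The same line $r_{AA}=5/6$ therefore applies along the excitation function from RHIC to LHC. The decrease from SPS to about one at RHIC stays above this line and does not by itself establish regeneration. The value $r_{AA}\simeq0.75$, measured at forward rapidity in central Pb+Pb collisions at 5.02 TeV~\cite{alice1}, lies below it and gives $g_{AA}\gtrsim0.1$ for $K=1$.

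Information on the regenerated spectrum strengthens this bound. Let $r_{reg}$ be the ratio $r_{AA}$ of the regenerated part alone. For $K=1$, Eq.~(\ref{chain}) gives $r_{AA}\ge(1-g_{AA})r_0+g_{AA}r_{reg}$. So if $r_{AA}<r_0$, then $g_{AA}\ge(r_0-r_{AA})/(r_0-r_{reg})$.

The other observable of Ref.~\cite{zhou}, the suppression at high $p_t$, limits the initial production at all lower momenta. Let $\Rh$ be the modification factor in the highest bin of the window.

\medskip\noindent{\bf Theorem 3.} {\it Let $1<n\le4$ and $p_0\ge M$ in (\ref{pp}). Suppose that the upper end of the window removes at most $1\%$ of the p+p yield above its lower end. Under (A) and (B),}
\begin{equation}
g_{AA}\ge1-\frac{\Rc}{R_{AA}}\left(\frac75\,\frac{\Rh}{\Rc}\right)^{1/K}.
\label{high}
\end{equation}

Take for $W$ the normalized indicator of the highest bin, so that $\av{WR_{AA}(p_t)}=\Rh$. Since $v\le1$, we have $\av{W\kappa(u/v)}\ge\kappa(u)$. By Theorem 1 it suffices to show $\av{\kappa(u/v)}\le\frac75\kappa(u)$. Without the upper cut, the fraction of the yield above any $p_t$ is at least $(1+p_t^2/M^2)^{-3}$, which is its value in the reference case with $n=4$. As $\kappa(u/v)$ is nonincreasing in $p_t$, its mean is then at most $G(u)=J_{5/2}(u)/J_{5/2}(1)$, by (\ref{J}). The upper cut raises the mean by at most $0.005$, because $1/2\le\kappa\le1$. The function $\frac75\kappa-G$ is convex on $[0,1]$. At $u=1/2$ its value and slope are
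\[
\frac4{15}-\frac{9\sqrt3}{20\pi}=0.0185\ldots,\qquad
\frac{14}{5\sqrt3\,\pi}-\frac{9\sqrt3}{10\pi}=0.0183\ldots\ .
\]
It lies above its tangent and so exceeds $0.009$ on $[0,1]$. This proves (\ref{high}).

For two given momenta there is a bound that involves no p+p spectrum and is optimal for all $K$. It replaces the expected monotonic rise of the initial component.

\medskip\noindent{\bf Theorem 4.} {\it Let $0<p_1<p_2$ have speeds $v_1$ and $v_2$. Assume (A) only for $|{\bf v}|=v_1$ and $|{\bf v}'|=v_2$, and assume $C({\bf x},p_2)\ge C({\bf x},p_1)$. Then
\begin{equation}
R_{AA}(p_2)\ge\Ri(p_2)\ge\left(\frac12+\frac1\pi\arcsin\frac{v_1}{v_2}\right)\frac{\Ri(p_1)^K}{\Rc(p_1)^{K-1}} .
\label{two}
\end{equation}
The bound is optimal for every $K\ge1$ and every value $0<\Ri(p_1)/\Rc(p_1)\le1$.}\medskip

We first show that $\kappa(zw)\ge\kappa(z)\kappa(w)$ for $0<z<1$ and all real $w$. For $w\le0$ and for $w\ge1$ this follows from the monotonicity of $\kappa$. Otherwise write $z=\sin(\pi a_1/2)$ and $w=\sin(\pi a_2/2)$ with $0<a_i<1$. The function $\ln\sin(\pi e^{-t}/2)$ vanishes at $t=0$, and it is concave for $t\ge0$ because $x\cot x$ decreases on $(0,\pi/2]$. It is therefore subadditive, which gives $zw\ge\sin(\pi a_1a_2/2)$. Hence
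\[
\kappa(zw)\ge\frac{1+a_1a_2}{2}\ge\frac{(1+a_1)(1+a_2)}{4}=\kappa(z)\kappa(w).
\]
In particular $\kappa(u/v_2)\ge\kappa(v_1/v_2)\,\kappa(u/v_1)$ for all $u$.

At fixed ${\bf x}$, let $F(c)$ be the supremum of $e^{-\chi}$ over velocities of speed $v_1$ with radial component at most $c$, and zero if there are none. Then $e^{-\chi}\le F$ at speed $v_1$, and $e^{-\chi}\ge F^K$ at speed $v_2$ by (\ref{order}). Decomposing $F^K$ into steps, we see that its direction average at speed $v_2$ is at least $\kappa(v_1/v_2)$ times that at speed $v_1$. Multiplying by $C({\bf x},p_2)\ge C({\bf x},p_1)$, averaging over ${\bf x}$ and applying Jensen's inequality as in (\ref{chain}) gives (\ref{two}).

For optimality, take a constant $C$ and the core (\ref{core}) with $u=v_1$, and put the whole source in the surrounding shell. Add a spatially uniform absorption of total depth $h$ at speed $v_1$ and $Kh$ at speed $v_2$. As $\epsilon\to0$, the two survival probabilities tend to $e^{-h}$ and $\kappa(v_1/v_2)e^{-Kh}$, which saturates (\ref{two}). This completes the proof.

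As an illustration we use the forward rapidity Pb+Pb data at 5.02 TeV with $p_t<12$ GeV, where the fit of Ref.~\cite{wu} meets the conditions of Theorem 3. ALICE finds $\Rh=0.29\pm0.02\pm0.01$ for $8<p_t<12$ GeV in the 0--10\% centrality class~\cite{alice1}. For the integrated factor we take the 0--90\% value $R_{AA}=0.65\pm0.01\pm0.05$, since $R_{AA}$ is nearly constant above 100 participants~\cite{alice2}. With the central values and $\Rc=0.8$, the middle of the range used in Ref.~\cite{wu}, Eq.~(\ref{high}) gives
\[
g_{AA}\ge0.37,\quad0.21,\quad0.12\qquad\mbox{for}\qquad K=1,\quad1.5,\quad2 .
\]
The first number does not depend on $\Rc$. A description without regeneration needs $K>3.2$, and it still needs $K>2$ if $\Rc=1$. These numbers are indicative. The data include $J/\psi$ from $B$ decays, which do not obey (\ref{trans}), and a quantitative analysis should use prompt yields in a single centrality class.

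In summary, the connection between the transverse momentum observables and regeneration, found numerically in Refs.~\cite{zxxz,zhou}, follows from exact inequalities of the transport equation. They hold for any production density and any gain term, with transverse flow and melting included. For $K=1$, dissociation can lower $r_{AA}$ to the value (\ref{r0}) and no further, so the threshold for regeneration is $r_0$, with $5/6<r_0\le1$, rather than one. The bounds are conditional on (A) and (B), and they do not cover elastic scattering or energy loss, which are absent from (\ref{trans}). We have not computed $K$ for gluon dissociation on a realistic hydrodynamic background and do not claim that it equals one there. Once $K$ is bounded for a class of dissociation rates, Eqs.~(\ref{raa}) and (\ref{high}) convert the measured excitation functions of $r_{AA}$ and $\Rh$ into a lower bound on that of $g_{AA}$.

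\end{document}
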